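\documentclass[11pt,a4paper]{article}
\usepackage{jheppub}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\ave}[1]{\left\langle #1\right\rangle}
\newcommand{\im}{{\rm Im}}
\def\mO{\mathcal{O}}
\def\mR{\mathcal{R}}
\def\mW{\mathcal{W}}
\def\mK{\mathcal{K}}
\def\mT{\mathcal{T}}

\begin{document}

\title{Lepton-mediated electroweak baryogenesis beyond the gradient expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Electroweak baryogenesis from $\tau$ transport in the singlet-extended Standard Model was proposed on the basis of the vev-insertion source. That source was later found to vanish, and the semiclassical source that replaces it is far too small. We show that the mechanism can nevertheless produce the observed baryon asymmetry. The asymmetry is controlled by the net chiral charge injected by the bubble wall, to which the semiclassical source contributes almost nothing. We express this charge through a non-negative spectral function, to all orders in the wall gradients. One part is independent of the wall profile. The other is quantum reflection, for which we derive a lower bound that includes thermal masses and damping. Solving the two-species diffusion equations exactly, we obtain the baryon asymmetry in closed form. At the benchmarks considered the bound is one to two orders of magnitude above the semiclassical result. It reaches the observed value for a maximal CP phase, a wall thickness $5/T$, cutoff scales of 3--10 TeV and wall velocities of 0.1--0.3.}

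\maketitle
\flushbottom

\section{Introduction}

The baryon asymmetry of the universe (BAU) is measured to be
\be
\eta_B\equiv\frac{n_B}{s}\approx0.87\times10^{-10}.
\ee
Electroweak baryogenesis (EWBG) attributes it to the bubble walls of a strong first-order phase transition. CP violating (CPV) interactions on a wall create a chiral asymmetry, which sphalerons ahead of the wall turn into baryon number; see Ref.~\cite{review} for a review. Leptons are attractive carriers of this asymmetry, because they diffuse far and do not feel the strong sphalerons~\cite{JPTletter,deVries}.

Xie~\cite{Xie} built a simple model on this idea. A real singlet $S$ makes the transition first order, and the operator $S\bar\ell_LH\tau_R/\Lambda_\tau$ violates CP. The model predicts gravitational waves (GWs) and a $4\tau$ collider signal. Its BAU, however, was computed in the vev-insertion approximation (VIA), and that calculation has since been undermined in two ways. First, the VIA source, which is of first order in the wall gradients, was found to vanish in a consistent treatment~\cite{Kainulainen,Postma}. A recent resummed calculation for thick walls likewise finds a source only at second order, equal to the divergence of a local current~\cite{Ning}. Second, Cline and Laurent~\cite{CL} studied a singlet-dependent $\tau$ mass with the semiclassical force and obtained a BAU smaller than the VIA one by a factor of about $100/v_w^2$, where $v_w$ is the wall velocity. They traced this to the source being a total derivative, which leaves the long diffusion tail almost empty. On these results, leptons lose their main advantage.

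In this work we compute the quantity that fills the tail: the net chiral charge $J$ injected per unit area and time. Our results are as follows.
\begin{enumerate}
\item At second order in the $\tau$ couplings and to all orders in gradients, $J$ is an integral over a non-negative spectral function. For the wall of Ref.~\cite{Xie} all contributions have the same sign, so none can cancel another.
\item The contribution of Yukawa scattering is exactly independent of the wall profile. That of the $\tau$ mass has a closed form, and we bound its suppression by thermal masses and damping. The suppression is only a power law.
\item The diffusion equations with unequal left- and right-handed diffusion constants give the BAU in closed form, \Eq{master}. It reaches the observed value at points where the semiclassical source falls short by one to two orders of magnitude.
\end{enumerate}

The two physical effects involved are old. Quantum reflection of $\tau$ leptons was studied in two-Higgs-doublet models by Joyce, Prokopec and Turok~\cite{JPTletter,JPT}, who treated the leptons as free inside the wall. It was studied further in Ref.~\cite{CKV}, which also estimated the effect of decoherence. Sources from chirality-changing collisions go back to spontaneous baryogenesis~\cite{CKN} and were derived in a gradient expansion in Ref.~\cite{PSW}. Nonlocal expressions with two background insertions were the starting point of the VIA itself~\cite{Riotto}, and Kubo formulas for relaxation rates are standard~\cite{BL}. What we add is the sign argument, the profile-independence, the lower bound with damping, and their consequence for this model.

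Section~\ref{sec:EWBG} derives the BAU, Section~\ref{sec:pheno} discusses the experimental implications, and Section~\ref{sec:conclusion} concludes. Three longer derivations are in the appendices. All numbers below are evaluations of the displayed formulas.

\section{Lepton-mediated EWBG to all orders in gradients}\label{sec:EWBG}

\subsection{The model and the bubble wall}

The $\tau$ couples to the scalars through
\be
\mathcal L\supset-Y(S)\,\bar\ell_LH\tau_R+{\rm h.c.},\qquad Y(S)=y_\tau+\frac{e^{i\phi_\tau}}{\Lambda_\tau}S,
\ee
with $y_\tau=0.0102$. We work in the wall frame. The plasma has temperature $T$ and flows with velocity $v_w$ from the symmetric phase at $z<0$ to the broken phase at $z>0$, and $\gamma=(1-v_w^2)^{-1/2}$. As in Refs.~\cite{Xie,CL}, the backgrounds are
\be\label{wall}
\hat h=v_nu,\qquad \hat S=w_n(1-u),\qquad u(z)=\frac12\left(1+\tanh\frac{z}{L_w}\right).
\ee
We use the two benchmark points (BPs) of Ref.~\cite{Xie},
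\be
(T,v_n,w_n)=\begin{cases}(64.44,\ 239.06,\ 132.13)~{\rm GeV},&{\rm BP1},\\ (94.32,\ 220.55,\ 108.97)~{\rm GeV},&{\rm BP2},\end{cases}
\ee
and measure the CP violation by
\be
\xi=\frac{w_n\sin\phi_\tau}{\Lambda_\tau}.
\ee

Splitting $H$ into its background and a fluctuation $\delta H$ gives two interactions of the form $H_I=\int d^3x\,[\lambda(z)\mO+{\rm h.c.}]$:
\be\label{channels}
\begin{aligned}
&\text{mass channel:}&\lambda&=m(z)=Y(\hat S)\hat h/\sqrt2,&\mO&=\bar\tau_L\tau_R;\\
&\text{Yukawa channel:}&\lambda&=Y(\hat S),&\mO&=\bar\ell_L\,\delta H\,\tau_R.
\end{aligned}
\ee
We make two assumptions throughout.
\begin{enumerate}
\item[(A)] The $\tau$ is light, so that second order in $\lambda$ suffices. This is an expansion in $|m|L_w$, and Appendix~\ref{app:exact} tests it.
\item[(B)] The wall acts on the leptons only through \Eq{channels}. The bath is otherwise homogeneous, gauge symmetric, CP symmetric and in equilibrium.
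\end{enumerate}
Assumption (B) corresponds to the use of $z$-independent self-energies in Refs.~\cite{Postma,Ning}. Under it the two channels do not interfere, since their operators carry different gauge charges.\footnote{The mass operator is understood in a gauge with only physical states. The part of its spectral function that we keep depends only on the gauge-independent positions of the quasiparticle poles.}

\subsection{The injected chiral charge}

Let $N$ be minus the number of right-handed taus, so that $[N,\mO]=\mO$. Apart from the negligible hypercharge anomaly, all gauge interactions commute with $N$. They can move this charge around in position and momentum, but they cannot create or destroy it. Its production rate per unit volume therefore follows from the commutator with $H_I$ alone, and equals $S_\ell=2\,\im(\lambda\ave{\mO})$. Since $H_I$ conserves $\tau$ flavor, this is also the production rate of left-handed lepton number.

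Linear response gives $\ave{\mO^\dagger}=-G*\lambda$, where the star denotes convolution in $z$. Hence
\be\label{local}
S_\ell(z)=2\,\im\left[\lambda^*(z)\,(G*\lambda)(z)\right],\qquad
G(z)=i\int_0^\infty dt\int d^2x_\perp\ave{[\mO^\dagger(x),\mO(0)]}.
\ee
A CP transformation, followed by a rotation that restores the $z$ axis, leaves the bath invariant and exchanges $\mO$ with $\mO^\dagger$. Thus $G(z)$ is real, and a coupling of constant phase produces nothing.

We write $\tilde f(k)=\int dz\,e^{-ikz}f(z)$. A static mode $k$ of the wall has frequency $\omega=-\gamma v_wk$ in the plasma frame. The Kubo--Martin--Schwinger (KMS) relation then gives
\be\label{KMS}
2\,\im\,\tilde G(k)=\left(1-e^{-\omega/T}\right)C(k)\equiv\omega\,\sigma(k),\qquad
C(k)=\int d^4x\,e^{-ikz}\ave{\mO^\dagger(x)\mO(0)}.
\ee
The Wightman function $C$ is a sum of squared matrix elements, and $G$ is real, so
\be\label{positive}
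\sigma(k)=\sigma(-k)\geq0.
\ee
For a localized $\lambda$, Parseval's theorem turns \Eq{local} into
\be\label{Kubo}
J\equiv\int dz\,S_\ell=-\gamma v_w\int\frac{dk}{2\pi}\,k\,\sigma(k)\,|\tilde\lambda(k)|^2 .
\ee
No expansion in gradients or gauge couplings has been made. The dispersive part ${\rm Re}\,\tilde G$ has dropped out. For example, its $k^2$ term gives $S_\ell\propto[\im(m^*m')]'$, which has the form of the semiclassical source and integrates to zero.

The same function fixes the relaxation rate. Take $\lambda$ constant and give $N$ a small chemical potential $\mu$. The KMS factor becomes $1-e^{-(\omega-\mu)/T}$, so that $S_\ell=-\sigma(0)|\lambda|^2\mu$. The net densities $\ell$ of the doublet and $\tau$ of the singlet satisfy $\ell/2-\tau=\mu T^2/6$. The rate $\Gamma$ in the usual relaxation term $-\Gamma(\ell/2-\tau)$ therefore obeys
\be\label{FDT}
\sigma(0)|\lambda|^2=\frac{T^2}{6}\Gamma .
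\ee

We now apply these relations to the two channels. Neither coupling vanishes on both sides of the wall, so we start from \Eq{local}.

In the Yukawa channel only the interference between the two terms of $Y$ survives,
\be
S_\ell=\frac{2y_\tau\sin\phi_\tau}{\Lambda_\tau}\int dz'\,G(z')\left[\hat S(z-z')-\hat S(z)\right].
\ee
For any profile that goes from $w_n$ to $0$, the bracket integrates over $z$ to $w_nz'$. Moreover, \Eq{KMS} gives $\int dz'z'G(z')=\gamma v_w\sigma(0)/2$. Writing the Yukawa rate as $\Gamma_Y=\hat\Gamma_Y|Y|^2$ and using \Eq{FDT}, we find
\be\label{JY}
J_Y=\gamma v_w\,y_\tau\xi\,\frac{T^2\hat\Gamma_Y}{6}.
\ee
This is independent of the shape and thickness of the wall, to all orders in gradients.

In the mass channel write $m=m_1+im_2$, where $m_2$ is localized on the wall. Since $\tilde G(k)-\tilde G(-k)=-i\gamma v_wk\,\sigma_m(k)$, \Eq{local} integrates to
\be
J_m=2\gamma v_w\int dz\,m_2\,\sigma_m(-i\partial_z)\,m_1'.
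\ee
The part of $m_1$ proportional to $\cos\phi_\tau$ has the same shape as $m_2$, and drops out because $\sigma_m$ is even. The wall (\ref{wall}) satisfies $\hat h\hat S=w_nL_w\hat h'/2$, so
\be\label{Jm}
J_m=\gamma v_w\,y_\tau\xi\,\frac{v_n^2L_w}{2}\int\frac{dk}{2\pi}\,\sigma_m(k)F^2(k),\qquad
F(k)\equiv\widetilde{u'}(k)=\frac{\pi kL_w/2}{\sinh(\pi kL_w/2)}.
\ee
By \Eq{positive}, $J_Y$ and every mode of $J_m$ have the sign of $\xi$. Keeping only some of the processes that contribute to $C(k)$ therefore gives a lower bound on $|J|$.

\subsection{Quantum reflection with thermal damping}

We evaluate $\sigma_m$ from the loop of two dressed chiral propagators, without vertex corrections. This loop is a sum of non-negative terms. We keep those in which a $\tau_R$ quasiparticle turns into a $\tau_L$, or an anti-$\tau_L$ into an anti-$\tau_R$.

In the plasma frame the wall transfers energy $\omega$ and momentum $K=\gamma k$, so $\mathbf p'=\mathbf p+K\hat{\mathbf z}$. The squared overlap of the two helicity spinors is $(1-\hat{\mathbf p}\cdot\hat{\mathbf p}')/2$. Let $\rho_{L,R}$ be the quasiparticle line shapes, normalized to unit area, and $n$ the Fermi distribution. Then the terms we keep are
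\be\label{loop}
\omega\,\sigma_{\rm qp}=\int\frac{d^3p}{(2\pi)^3}\frac{1-\hat{\mathbf p}\cdot\hat{\mathbf p}'}{2}\int d\epsilon\;2\pi\rho_R(\epsilon-p)\rho_L(\epsilon+\omega-p')\left[n(\epsilon)-n(\epsilon+\omega)\right]+(L\leftrightarrow R).
\ee

We take $k$, the widths and the thermal energy shifts to be small compared with $T$, but we do not expand in their ratios. Let $c$ be the cosine of the angle between $\mathbf p$ and $\hat{\mathbf z}$. The overlap becomes $K^2(1-c^2)/4p^2$, the thermal factor becomes $-\omega n'(p)$, and $p'-p=Kc$. The $\epsilon$ integral gives the probability density of the energy mismatch $\delta$ between the two chiralities. The two terms of \Eq{loop} have opposite $\delta$, and we call their average density $\nu_p(\delta)$. Thus
\be
\sigma_{\rm qp}=\frac{K^2}{4\pi}\int dp\,[-n'(p)]\int_{-1}^1dc\,(1-c^2)\,\nu_p(\omega-Kc).
\ee
Changing variables from $c$ to $\delta$, we obtain
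\be\label{sigma}
\sigma_{\rm qp}(k)=\frac{|k|}{8\pi\gamma}\,r(k),\qquad
r(k)=\int dp\,[-2n'(p)]\int d\delta\,\nu_p(\delta)\left(1-\frac{2\gamma v_w\delta}{k}-\frac{\delta^2}{k^2}\right)_+,
\ee
where $(x)_+=\max(x,0)$.

For free fermions $r=1$. Then $\sigma_{\rm qp}\propto|k|$ is not analytic, and no finite order of a gradient expansion reproduces it. When $k$ is far below the damping rate, $\sigma_{\rm qp}\propto k^2$ instead. The injected charge is then proportional to $\int dz\,\im(m'^*m'')$, which is of third order in gradients and lies beyond the orders computed in Refs.~\cite{Postma,Ning}. In both limits $\sigma_{\rm qp}(0)=0$, because the helicity overlap vanishes at $k=0$. Our result therefore makes no use of the VIA term. Nor does \Eq{JY}, which comes from chirality-changing collisions; the self-energies used in Refs.~\cite{Postma,Ning} are diagonal in chirality.

To insert \Eq{sigma} into \Eq{Jm} we need the integrals
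\be\label{moments}
\int\frac{dk}{2\pi}F^2=\frac{1}{3L_w},\qquad \int\frac{dk}{2\pi}|k|F^2=\frac{6\zeta(3)}{\pi^3L_w^2}.
\ee
The result is
\be\label{Jqp}
J_{\rm qp}=v_w\,y_\tau\xi\,\frac{3\zeta(3)}{8\pi^4}\frac{v_n^2}{L_w}\,\mR,
\ee
where $\mR$ is the average of $r(k)$ with weight $|k|F^2$. Appendix~\ref{app:exact} recovers the sign and the coefficient at $\mR=1$ by solving the Dirac equation.

We bound $\mR$ for Lorentzian line shapes. Then $\nu_p$ is the average of two Lorentzians centered at $\pm\Delta(p)$. Their half-width $\Gamma_d$ is the sum of the two damping rates. The shift follows from the asymptotic thermal masses $m_{\ell,\infty}^2=(3g^2+g'^2)T^2/16$ and $m_{\tau,\infty}^2=g'^2T^2/4$:
\be
\Delta(p)=\frac{m_{\ell,\infty}^2-m_{\tau,\infty}^2}{2p}\approx0.028\,\frac{T^2}{p}.
\ee
Soft gauge boson exchange gives $\Gamma_d\sim(3g^2+5g'^2)T/16\pi\approx0.04\,T$, times a logarithm of order one~\cite{Pisarski}. Since this is uncertain, we allow any value in the range $0.01\,T\leq\Gamma_d\leq0.1\,T$. Appendix~\ref{app:bound} shows that throughout this range, and for every $v_w$,
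\be\label{Rbound}
\mR\geq0.755\;R\!\left(\frac{\pi^3L_w}{18\zeta(3)}\times0.11\,T\right),\qquad
R(\varepsilon)=\frac2\pi\left[(1+\varepsilon^2)\arctan\frac1\varepsilon-\varepsilon\right].
\ee
The right-hand side is $0.325$ for $L_wT=5$ and $0.131$ for $L_wT=15$. At large argument $R\to4/(3\pi\varepsilon)$, so the loss of coherence in a thick wall costs only one power of $L_w$.

\subsection{Diffusion and the resulting BAU}

From now on we take $v_w\leq0.3$ and set $\gamma=1$. The lepton diffusion length is much larger than $L_w$, so the source acts as $J\delta(z)$. We use the transport equations of Refs.~\cite{deVries,Xie} with the Higgs density neglected, but we keep $D_\ell\neq D_\tau$:
\be\label{diffusion}
\begin{aligned}
v_w\ell'-D_\ell\ell''&=-\Gamma\left(\ell/2-\tau\right)+J\delta(z),\\
v_w\tau'-D_\tau\tau''&=+\Gamma\left(\ell/2-\tau\right)-J\delta(z).
\end{aligned}
\ee
Here $\Gamma=\Gamma_s$ for $z<0$ and $\Gamma=\Gamma_b$ for $z>0$. For each of these two rates, let $\kappa_{s,b}$ be the unique positive root of
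\be\label{kappa}
\kappa=\Gamma\left[\frac{1}{2(v_w+D_\ell\kappa)}+\frac{1}{v_w+D_\tau\kappa}\right],
\ee
and define $A_i=(1+D_i\kappa_s/v_w)^{-1}$ and $B_i=(1+D_i\kappa_b/v_w)^{-1}$ for $i=\ell,\tau$. Appendix~\ref{app:diffusion} derives the exact result
\be\label{W}
\int_{-\infty}^0dz\,\ell=\frac{JD_\ell}{v_w^2}\,\mW,\qquad
\mW=\frac{B_\ell(2+A_\ell)-2(D_\tau/D_\ell)B_\tau(1-A_\tau)}{3\left[1+\Gamma_s\left(\tfrac12D_\ell A_\ell B_\ell+D_\tau A_\tau B_\tau\right)/v_w^2\right]}.
\ee
Without relaxation $\mW=1$. The negative term describes right-handed taus that diffuse far ahead and flip chirality there. With the diffusion constants given below and $\Gamma_b=0$, it reverses the sign of the BAU at $\Gamma_sD_\tau/v_w^2\approx0.31$. This cannot happen for $D_\ell=D_\tau$. Our benchmarks lie well below the reversal.

Sphalerons produce baryons at the rate $\dot n_B=-\tfrac32\Gamma_{\rm sph}\mu_\ell/T$. Here $\mu_\ell=3\ell/T^2$, and $\Gamma_{\rm sph}$ is the Chern--Simons diffusion rate per unit volume; we follow the normalization of Ref.~\cite{CL}. Integrating over the symmetric phase,
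\be\label{eta}
\eta_B=-\frac{9\,\Gamma_{\rm sph}}{2\,v_w\,s\,T^3}\int_{-\infty}^0dz\,\ell .
\ee
We take $\Gamma_{\rm sph}=8\times10^{-7}\,T^4$~\cite{DOnofrio} and $s=47.3\,T^3$. From Ref.~\cite{CL} we take $D_\ell=90/T$, $D_\tau=490/T$ and $y_\tau^2\hat\Gamma_Y=4.4\times10^{-7}\,T$, so that $\hat\Gamma_Y=4.2\times10^{-3}\,T$. Setting $J=J_Y+J_{\rm qp}$ gives our main result,
\be\label{master}
\boxed{\;\eta_B=-7.0\times10^{-8}\;\frac{w_n\sin\phi_\tau}{\Lambda_\tau}\,\frac{\mK\,\mW}{v_w^2},\qquad
\mK=\frac{\hat\Gamma_Y}{6T}+\frac{3\zeta(3)}{8\pi^4}\frac{v_n^2}{T^2}\frac{\mR}{L_wT}\;}
\ee
By \Eq{positive}, the parts of $\sigma_m$ that we have dropped can only increase $\mK$.

For the relaxation rates we use
\be\label{rates}
\Gamma_s=\hat\Gamma_Y|Y(w_n)|^2+\frac{3T^3}{\pi^5\Lambda_\tau^2},\qquad
\Gamma_b=0.36\,\frac{m_0^2}{T},\qquad m_0=\frac{y_\tau v_n}{\sqrt2}.
\ee
The first term of $\Gamma_s$ accounts for the enlarged Yukawa coupling ahead of the wall. The second estimates scattering with thermal $S$ quanta.\footnote{Each doublet component has six $2\to2$ processes that raise $N$. Two have $|\mathcal M|^2=s/\Lambda_\tau^2$. For massless particles with Boltzmann statistics, each of these occurs at the rate $T^6/(16\pi^5\Lambda_\tau^2)$ per unit volume. The other four have $|\mathcal M|^2=|t|/\Lambda_\tau^2$ and half that rate. By \Eq{FDT}, the contribution to $\Gamma_s$ is $6/T^3$ times the sum.} The rate $\Gamma_b$ is the helicity-flip rate of Ref.~\cite{CL}. By \Eq{FDT} such a rate comes with an additional source of the same sign, which we discard. Since this value of $\Gamma_b$ derives from the VIA and may be too large, we also give $\mW$ for $\Gamma_b=0$.

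For comparison, consider the semiclassical source in the same model. At small $v_w$, Eqs.~(8) and (34) of Ref.~\cite{CL} give
\be
S_\ell=D_\ell U'',\qquad U=\frac{3v_w}{4\pi^2}\,\im(m^*m').
\ee
Without relaxation the diffusion equation integrates to $v_w\ell-D_\ell\ell'=D_\ell U'$. Its solution satisfies $\int_{-\infty}^0\ell\,dz=\int_0^\infty Ue^{-v_wz/D_\ell}dz$. The function $U$ has one sign, and $|\int dz\,\im(m^*m')|=y_\tau|\xi|v_n^2/6$. Then \Eq{eta} gives
\be\label{sc}
|\eta_B^{\rm sc}|\leq9.8\times10^{-12}\,\frac{v_n^2}{T^2}\,|\xi| .
\ee
This lacks the factor $D_\ell/v_w^2$. For BP1 it could reach the observed BAU only if $\Lambda_\tau\lesssim200$ GeV, where the effective theory does not apply.

\begin{table}
\centering\small\renewcommand\arraystretch{1.3}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}\hline
 & & & & & & \multicolumn{3}{c|}{$10^{10}\,|\eta_B|$}\\ \cline{7-9}
 & $L_wT$ & $v_w$ & $\Lambda_\tau$/TeV & $10^3\mK_{\rm min}$ & $\mW$ & Lower bound & $\mR=1$ & \Eq{sc}\\ \hline\hline
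BP1 & 5 & 0.1 & 10 & 4.8 & 0.44 (0.60) & 2.0 & 5.5 & 0.018\\ \hline
BP1 & 5 & 0.2 & 5 & 4.8 & 0.61 (0.66) & 1.4 & 3.8 & 0.036\\ \hline
BP1 & 5 & 0.3 & 3 & 4.8 & 0.64 (0.62) & 1.1 & 3.0 & 0.060\\ \hline
BP2 & 5 & 0.1 & 10 & 2.3 & 0.53 (0.55) & 0.95 & 2.3 & 0.006\\ \hline
BP2 & 5 & 0.2 & 4 & 2.3 & 0.57 (0.47) & 0.63 & 1.6 & 0.015\\ \hline
BP1 & 15 & 0.1 & 10 & 1.3 & 0.44 (0.60) & 0.52 & 2.0 & 0.018\\ \hline
\end{tabular}
\caption{The BAU from \Eq{master} at $\phi_\tau=-\pi/2$. The observed value is $0.87$ in these units. $\mK_{\rm min}$ and the lower bound use \Eq{Rbound}, while $\mR=1$ neglects thermal masses and damping. The last column is the semiclassical estimate. Values of $\mW$ in brackets are for $\Gamma_b=0$.}\label{tab:BAU}
\end{table}

Table~\ref{tab:BAU} evaluates these formulas for $L_wT=5$, as used in Ref.~\cite{CL}, and for $L_wT=15$, as used in Ref.~\cite{Xie}. In the first row, for example, $\Gamma_s=1.58\times10^{-6}\,T$ and $\Gamma_b=2.58\times10^{-4}\,T$. These give $(A_\ell,A_\tau)=(0.981,0.903)$ and $(B_\ell,B_\tau)=(0.510,0.160)$. The lower bound exceeds the semiclassical estimate by factors between about 20 and 160. In the first four rows it also exceeds the observed BAU, which is then reproduced by raising $\Lambda_\tau$. In the last two rows the observed value lies between the bound and the undamped result.

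These are bounds within the stated approximations, not bounds on the full theory. Assumption (A) is well controlled at $L_wT=5$, where $m_0L_w<0.14$ and $\int|m_2|dz<0.3$. In the last row $m_0L_w=0.4$, so that entry is only indicative. The back-reaction of sphalerons is about $10\%$ at $v_w=0.1$ and falls as $v_w^{-2}$. The main omissions are the variation of the bath across the wall, vertex corrections to \Eq{loop}, and hypercharge screening, which Ref.~\cite{JPT} estimates to give a factor of order one. Together they could decide the marginal rows either way, but we do not expect them to close the gap to the semiclassical result.

\section{Implications for the $4\tau$ final state and GWs}\label{sec:pheno}

Our calculation points to a much larger CPV phase than that of Ref.~\cite{Xie}, where $\phi_\tau=0.02$ was sufficient for $\Lambda_\tau=10$ TeV, $L_wT=15$ and $v_w\sim0.1$. For BP1 with these inputs, \Eq{master} gives $|\eta_B|\approx9\times10^{-12}$ even if $\mR=\mW=1$. The successful points of Table~\ref{tab:BAU} instead have a pseudoscalar $S\tau\tau$ coupling, which could be tested through $\tau$ spin correlations. At $\phi_\tau=\pm\pi/2$ the new interactions conserve CP, with $S$ odd. Electric dipole moments then arise only through the small bias needed to select the sign of $w_n$~\cite{EGKR}.

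The singlet has the width
\be
\Gamma(S\to\tau^+\tau^-)=\frac{M_Sv^2}{16\pi\Lambda_\tau^2}\approx1.2~{\rm MeV}\times\frac{M_S}{100~{\rm GeV}}\left(\frac{10~{\rm TeV}}{\Lambda_\tau}\right)^2,
\ee
with $v=246$ GeV, so it decays promptly at all our points. Its pair production does not depend on $\Lambda_\tau$ or $\phi_\tau$. The projections of Ref.~\cite{Xie} for $pp\to h^*\to SS\to4\tau$ therefore still apply.

The GW spectra of Ref.~\cite{Xie} are also unchanged. They assume a bubble expansion speed of $0.6$, for which the bag-model junction conditions give~\cite{EKNS}
\be
v_w=\frac{1-\sqrt{2\alpha_++3\alpha_+^2}}{\sqrt3\,(1+\alpha_+)}.
\ee
Here $\alpha_+$ is the transition strength just ahead of the wall, which is smaller than its value $\alpha$ at nucleation. For BP1, $\alpha=0.13$ implies $v_w>0.22$, so the third row of Table~\ref{tab:BAU} is the most relevant one for a simultaneous GW signal. For BP2, $\alpha=0.05$ implies $v_w\gtrsim0.37$, outside the range we have treated. We have not computed $v_w$ or $L_w$ from the wall dynamics.

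\section{Conclusion}\label{sec:conclusion}

The vanishing of the VIA source and the smallness of the semiclassical force do not rule out $\tau$-mediated EWBG. For a light fermion with a long diffusion length, the BAU is set by the net charge that the wall injects. This charge is the absorptive part of a thermal response function. In the singlet model it contains a profile-independent Yukawa term and a reflection term of the same sign, and damping reduces the latter only by a power.

The resulting formula, \Eq{master}, reaches the observed BAU with a Standard Model $\tau$ Yukawa coupling, a maximal phase and a cutoff of several TeV. A prediction accurate to better than a factor of order one will require the variation of the plasma across the wall, together with a dynamical determination of the wall velocity and thickness.

\appendix

\section{Reflection to all orders in the $\tau$ mass}\label{app:exact}

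Here we check \Eq{Jqp} for free fermions by an independent method. We take $\cos\phi_\tau=0$ and work to all orders in $m_0L_w$ and to first order in $m_2$. This is the distorted-wave approximation of Ref.~\cite{Funakubo}, where kink profiles were evaluated numerically. For our wall it has an elementary closed form. The two parts of the mass are
\be
m_1=m_0u,\qquad m_2=b\,u(1-u)=\frac{b}{4\cosh^2(z/L_w)},\qquad b=\frac{v_n\xi}{\sqrt2}.
\ee

Boost to the frame with $p_\perp=0$. For spin $s=\pm1$ along $z$, the Hamiltonian acting on right- and left-movers is
\be
H_s=H_0+s\,m_2\sigma_2,\qquad H_0=-i\sigma_3\partial_z+m_1\sigma_1,
\ee
where $\sigma_{1,2,3}$ are the Pauli matrices. For $s=+1$ the right-mover is the $\tau_R$. The eigenvalue $p$ is the normal momentum ahead of the wall, and $q=(p^2-m_0^2)^{1/2}$ is the normal momentum behind it.

In the eigenbasis of $\sigma_2$, $H_0$ is off-diagonal. Its square is diagonal, with entries $-\partial_z^2+V_\pm$ and $V_\pm=m_1^2\pm m_1'$. The first-order change of the transmission amplitude is therefore
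\be\label{trace}
\delta\ln t_s={\rm Tr}\left[\frac{p+H_0}{p^2+i0-H_0^2}\,s\,m_2\sigma_2\right]=sp\left[{\rm Tr}(g_+m_2)-{\rm Tr}(g_-m_2)\right],
\ee
where $g_\pm=(p^2+i0+\partial_z^2-V_\pm)^{-1}$. Each trace on the right is the change of $\ln t$ in a Schr\"odinger problem under $V_\pm\to V_\pm+m_2$.

All these potentials have the form $m_0^2u-\chi(\chi+1)/[L_w^2\cosh^2(z/L_w)]$. Its transmission probability is~\cite{Eckart}
\be
\mT=\frac{\sinh(\pi pL_w)\sinh(\pi qL_w)}{\mathcal N},\qquad \mathcal N=\sinh^2\frac{\pi(p+q)L_w}{2}+\sin^2\pi\chi .
\ee
With $a=m_0L_w/2$, we have $\chi=a-1$ for $V_+$ and $\chi=a$ for $V_-$, so both have the same $\mT$ and $\mathcal N$. Adding $m_2$ shifts $\chi$ by $-bL_w^2/[4(2\chi+1)]$, and $\partial_\chi\ln\mT=-\pi\sin(2\pi a)/\mathcal N$. Twice the real part of \Eq{trace} then gives the difference between the Dirac transmission probabilities,
\be\label{DT}
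\Delta\mT\equiv\mT_{s=-1}-\mT_{s=+1}=\pi bL_w^2\,p\;\frac{\sin(\pi m_0L_w)}{1-m_0^2L_w^2}\;\frac{\mT}{\mathcal N}.
\ee

Particles arrive from the front with occupation $f_1=n(\gamma(E-v_wp))$ and from behind with $f_2=n(\gamma(E+v_wq))$. The $\tau_L$ leaving into the symmetric phase have occupation $(1-\mT_{s=+1})f_1+\mT_{s=+1}f_2$. Their antiparticles have the same expression with $s=-1$, so the excess is $\Delta\mT(f_1-f_2)$. The excess leaving into the broken phase is the same, multiplied by the magnitude $q/p$ of the mean helicity. For $p\ll T$ we obtain
\be
J=\frac{1}{4\pi^2}\int_{m_0}^\infty p\,dp\left(1+\frac qp\right)\Delta\mT\int_p^\infty dE\,(f_1-f_2)=\frac{v_w}{8\pi^2}\int_{m_0}^\infty dp\,(p+q)^2\Delta\mT .
\ee
Setting $x=\pi(p+q)L_w/2$ and $x_0=\pi m_0L_w/2$, this becomes
\be
J=\frac{v_wb}{2\pi^5L_w^2}\,\frac{\sin2x_0}{1-m_0^2L_w^2}\int_{x_0}^\infty dx\left(x^3-\frac{x_0^4}{x}\right)\frac{\sinh^2x-\sinh^2(x_0^2/x)}{(\sinh^2x+\sin^2x_0)^2}.
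\ee
The integral tends to $3\zeta(3)/2$ as $x_0\to0$. For $x\ll1$ its integrand is $x(1-x_0^2/x^2)^2$, which fixes the leading correction:
\be
J=\frac{3\zeta(3)\,v_wm_0b}{4\pi^4L_w}\left[1-\frac{4x_0^2}{3\zeta(3)}\ln\frac1{x_0}+O(x_0^2)\right].
\ee
Since $m_0b=y_\tau\xi v_n^2/2$, the prefactor is exactly \Eq{Jqp} with $\mR=1$. The injected charge thus survives resummation of the mass. For BP1 with $L_wT=5$, the logarithmic correction is $8\%$.

\section{The lower bound on the damping factor}\label{app:bound}

We derive \Eq{Rbound} from \Eq{sigma} in three steps.

First, $\nu_p$ is even and $(x+y)_++(x-y)_+\geq2(x)_+$. Dropping the term linear in $\delta$ can therefore only lower $r(k)$. What remains is the average of $(1-\delta^2/k^2)_+$, which is a non-increasing function of $|\delta|$.

Second, consider a Lorentzian with center $\pm\Delta$ and half-width $\Gamma_d$. The probability that $|\delta|<y$ is $\theta/\pi$, where $0<\theta<\pi$ and
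\be
\cot\theta=\frac{\Gamma_*}{2y}-\frac{y}{2\Gamma_d}\leq\frac{\Gamma_*}{2y}-\frac{y}{2\Gamma_*},\qquad \Gamma_*\equiv\Gamma_d+\frac{\Delta^2}{\Gamma_d}.
\ee
The right-hand side of the inequality is the value of $\cot\theta$ for a centered Lorentzian of half-width $\Gamma_*$. That distribution thus gives less probability to $|\delta|<y$, for every $y$. It follows that
\be
\int d\delta\,\nu_p(\delta)\left(1-\frac{\delta^2}{k^2}\right)_+\geq\int_{-|k|}^{|k|}\frac{d\delta}{\pi}\frac{\Gamma_*}{\delta^2+\Gamma_*^2}\left(1-\frac{\delta^2}{k^2}\right)=R\!\left(\frac{\Gamma_*}{|k|}\right).
\ee

Third, we discard the region $p<T/2$. Its contribution is non-negative, and the hard-quasiparticle description is poor there. The remaining momenta have total weight $2n(T/2)=0.755$. The function $R$ is decreasing and convex, since
\be
R'=\frac4\pi\left(\varepsilon\arctan\frac1\varepsilon-1\right)<0,\qquad R''=\frac4\pi\left(\arctan\frac1\varepsilon-\frac{\varepsilon}{1+\varepsilon^2}\right)>0.
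\ee
Jensen's inequality for the normalized averages over $p$ and $k$ then gives
\be
\mR\geq0.755\;R\!\left(\ave{\Gamma_*}_p\ave{|k|^{-1}}_k\right),\qquad \ave{|k|^{-1}}_k=\frac{\pi^3L_w}{18\zeta(3)},
\ee
where we have used \Eq{moments}.

It remains to bound $\ave{\Gamma_*}_p$. The weight $-2n'(p)={\rm sech}^2(p/2T)/2T$ is decreasing. We replace it by its value at the left end of each of the intervals that start at $p/T=\tfrac12,1,2,4$. This gives
\be
\ave{\frac{T^2}{p^2}}_p\leq\frac{0.941+0.787/2+0.420/4+0.071/4}{2\times0.755}<1.
\ee
Hence $\ave{\Gamma_*}_p\leq\Gamma_d+(0.028\,T)^2/\Gamma_d$. This expression is convex in $\Gamma_d$, and it is below $0.11\,T$ at both $\Gamma_d=0.01\,T$ and $\Gamma_d=0.1\,T$. This proves \Eq{Rbound}.

\section{Solution of the diffusion equations}\label{app:diffusion}

The sum of the two equations in \Eq{diffusion} shows that the total lepton flux is constant. It vanishes at $z\to-\infty$, so
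\be\label{flux}
j\equiv v_w\ell-D_\ell\ell'=-(v_w\tau-D_\tau\tau'),\qquad j'=-\Gamma(\ell/2-\tau)+J\delta(z).
\ee
Away from the wall, the solutions of \Eq{flux} are proportional to $e^{-\kappa z}$, with $\kappa$ a root of \Eq{kappa}. One root is positive and the others are negative. Behind the wall only the positive root gives a bounded solution. Writing $j_b=j(0^+)$, we find
\be\label{boundary}
\ell(0)=\frac{B_\ell j_b}{v_w},\qquad \tau(0)=-\frac{B_\tau j_b}{v_w},\qquad j(0^-)=j_b-J .
\ee

Ahead of the wall, define $[f]_\kappa=\int_{-\infty}^0dz\,e^{\kappa z}f$. Integrating \Eq{flux} by parts gives
\begin{align}
[j]_\kappa&=(v_w+D_\ell\kappa)[\ell]_\kappa-D_\ell\,\ell(0)=-(v_w+D_\tau\kappa)[\tau]_\kappa+D_\tau\,\tau(0),\label{L1}\\
j(0^-)-\kappa[j]_\kappa&=-\Gamma_s\left([\ell]_\kappa/2-[\tau]_\kappa\right).\label{L2}
\end{align}
We use \Eq{L1} to eliminate $[\ell]_\kappa$ and $[\tau]_\kappa$ from \Eq{L2}. At $\kappa=\kappa_s$ the coefficient of $[j]_\kappa$ vanishes by \Eq{kappa}. With \Eq{boundary}, this leaves
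\be
j(0^-)=-\frac{\Gamma_sQ}{v_w^2}\,j_b,\qquad j_b=\frac{J}{1+\Gamma_sQ/v_w^2},\qquad Q\equiv\tfrac12D_\ell A_\ell B_\ell+D_\tau A_\tau B_\tau .
\ee
At $\kappa=0$ the same two equations read
\be
[\ell]_0+[\tau]_0=\frac{D_\ell B_\ell-D_\tau B_\tau}{v_w^2}\,j_b,\qquad \frac{[\ell]_0}{2}-[\tau]_0=\frac{Q}{v_w^2}\,j_b .
\ee
Their sum gives $[\ell]_0=2j_b(Q+D_\ell B_\ell-D_\tau B_\tau)/(3v_w^2)$, which is \Eq{W}.

\end{document}
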